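\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tM}{\widetilde{M}}

\title{Collapsing Cylindrical Ends: A Direct Approach to Secondary Invariants in Relative Higher Index Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
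\maketitle

\begin{abstract}
We give a short proof of Seyedhosseini's theorem comparing the Higson-Roe sequence of a manifold with a cylindrical end with the relative sequence of Chang, Weinberger and Yu. The comparison maps are obtained as boundary maps of one explicit extension. Collapsing the end onto its base places the kernel of this extension inside the mapping cone which defines the relative groups. The relative rho-invariant of a metric of positive scalar curvature and the relation between the localised and the relative index then follow by naturality.
\end{abstract}

\section{Introduction}

On a closed spin manifold, a metric of positive scalar curvature forces the higher index of the Dirac operator to vanish. It also singles out a lift of the fundamental class to the analytic structure group, the higher rho-invariant. Chang, Weinberger and Yu \cite{CWY} introduced a relative index for a spin manifold $M$ with boundary $Y$, which obstructs collared metrics of positive scalar curvature. It depends on a homomorphism of discrete groups $\Lambda\to\Gamma$ and a map $(M,Y)\to(B\Gamma,B\Lambda)$. Further treatments of this index are due to Deeley and Goffeng \cite{DG}, Kubota \cite{Ku}, and Schick and Seyedhosseini \cite{SS}.

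The corresponding rho-invariant was constructed by Seyedhosseini \cite{Se}. He attaches the end $Y_\infty=Y\times[0,\infty)$ to $M$ and associates to the resulting manifold $X$ a Roe algebra $\cA=C^*(\tX)^{\Gamma,\R_+,\Lambda}$ of asymptotically translation invariant operators, together with a localisation algebra $\cA_L$ and a structure algebra $\cA_{L,0}$. His main results are collected in the following theorem. As in \cite{Se}, we use Real $K$-theory and the quotient completion of \cite{SS}. All definitions are recalled below.

\begin{theorem}\label{main}
Let $(X,g)$ be a complete $n$-dimensional spin manifold with a cylindrical end, as in Section~\ref{setting}. Neither $M$ nor $Y$ need be compact.
\begin{enumerate}
\item[(a)] There is a commutative diagram of long exact sequences
\[
\begin{tikzcd}[column sep=small]
\cdots\arrow{r}&K_*(\cA_{L,0})\arrow{r}\arrow{d}{\Theta_{L,0}}&K_*(\cA_L)\arrow{r}\arrow{d}{\Theta_L}&K_*(\cA)\arrow{r}\arrow{d}{\Theta}&\cdots\\
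\cdots\arrow{r}&S_*^{\Gamma,\Lambda}(M,Y)\arrow{r}&K_*(M,Y)\arrow{r}{\mu}&R_*^{\Gamma,\Lambda}(M,Y)\arrow{r}&\cdots
\end{tikzcd}
\]
whose second row is the relative Higson-Roe sequence. For compact $M$ the target of $\mu$ is $K_*(C^*(\Gamma,\Lambda))$.
\item[(b)] $\Theta_L$ sends the $(\Gamma,\Lambda)$-fundamental class of $X$ to the relative fundamental class $[M,Y]$. Hence $\Theta$ sends the $(\Gamma,\Lambda)$-index to the relative index $\mu[M,Y]$.
\item[(c)] If $g$ has uniformly positive scalar curvature, it determines an explicit lift $\rho^{\Gamma,\Lambda}(g)\in K_n(\cA_{L,0})$ of the $(\Gamma,\Lambda)$-fundamental class, whose image in $S_n^{\Gamma,\Lambda}(M,Y)$ lifts $[M,Y]$. In particular both indices vanish.
\item[(d)] If $g$ has uniformly positive scalar curvature on the end, then the canonical map $K_n(C^*(\tM)^\Gamma)\to R_n^{\Gamma,\Lambda}(M,Y)$ sends the localised index of $g$ to $\mu[M,Y]$.
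\end{enumerate}
\end{theorem}

For compact $M$, part (d) goes back to \cite{DG,SS}. The only earlier proof of the whole theorem that we know is the one in \cite{Se}. (Lyko's recent secondary index \cite{Ly} has a different target and does not involve $\Lambda$.) That proof identifies the kernels of evaluation at infinity using \cite{HPS}. It then builds the vertical maps by inverting an excision isomorphism for mapping cones and the isomorphisms of \cite{HRY,Ze} between operators on a subspace and operators near it. For (d) it also uses Roe's partial vanishing lemma \cite{Ro}.

We replace these steps by two observations. First, two operators which agree modulo an ideal can be joined by a straight segment. This gives an extension whose kernel is a mapping cone. Second, the retraction $X\to M$ makes the spinors on $X$ a module over $M$, and with this module the cone is a subalgebra of the one defining the relative groups. So each vertical map is a boundary map composed with two homomorphisms, and nothing has to be inverted. Asymptotic invariance is needed only to describe the first row of the diagram, and one lemma suffices for that.

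Several ingredients are classical. The extension combines the mapping cylinder with Busby's pullback \cite{Bu}. Compression to a half-cylinder is the Wiener-Hopf construction, used in this context in \cite{MP,Se}. Lemma~\ref{toeplitz} is an analogue of Feintuch's description of uniformly asymptotically Toeplitz operators \cite{Fe}. The description of Dirac classes by functional calculus is Zeidler's \cite{Ze}.

Section~2 contains the extension and Section~3 recalls the relative Higson-Roe sequence. Part (a) is proved in Section~4 and the remaining parts in Section~5.

\section{$K$-theory of Mapping Cones}

All $C^*$-algebras and homomorphisms are Real and graded. We use the picture of $K$-theory in \cite[Section 2]{Ze}. Thus a homomorphism from $\cS=C_0(\R)$, graded by parity, to $A$ defines a class in $K_0(A)$, and the inclusion of $\cS(-a,a)=C_0(-a,a)$ in $\cS$ is a homotopy equivalence. For a homomorphism $\alpha\colon B\to A$ put
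\[
\Cone(B\to A)=\{(b,h)\in B\oplus C([0,1],A): h(0)=\alpha(b),\ h(1)=0\}
\]
and $K_k(B\to A)=K_{k-1}(\Cone(B\to A))$. The inclusion of the suspension of $A$ in the cone gives the canonical map $j\colon K_k(A)\to K_k(B\to A)$.

\begin{definition}
A \emph{datum} $(B\to A;I,J)$ consists of a homomorphism $\alpha\colon B\to A$ and closed ideals $I\subset B$, $J\subset A$ with $\alpha(I)\subset J$. Its \emph{algebra of pairs} is
\[
P=\{(a,b+I)\in A\oplus B/I: a-\alpha(b)\in J\}.
\]
\end{definition}

Let $E$ consist of the $(b,h)\in B\oplus C([0,1],A)$ with $h(0)=\alpha(b)$ and $h(s)-h(0)\in J$ for all $s$. The homomorphism $(b,h)\mapsto(h(1),b+I)$ gives an extension
\begin{equation}\label{ext}
0\to\Cone(I\to J)\to E\to P\to0.
\end{equation}
It is onto because $h$ can be taken to be the segment from $\alpha(b)$ to $a$. Denote the boundary map by $\delta\colon K_k(P)\to K_k(I\to J)$. It is natural in the datum.

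\begin{lemma}\label{natural}
\begin{enumerate}
\item[(i)] The image of $\delta(x)$ in $K_k(B\to A)$ is $j(p_*x)$, where $p\colon P\to A$ is the projection.
\item[(ii)] If $x$ is the image of $y\in K_k(J)$ under $a\mapsto(a,0)$, then $\delta(x)=j(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I=B$ and $J=A$, then $P=A$ and $E$ is the mapping cylinder, so $\delta=j$. Now apply naturality to the inclusions
\[
(I\to J;I,J)\subset(B\to A;I,J)\subset(B\to A;B,A).\qedhere
\]
\end{proof}

\section{Roe Algebras and the Relative Sequence}

\subsection{The Geometric Setting}\label{setting}

Let $X=M\cup_YY_\infty$ be a complete spin manifold of dimension $n$ whose metric is a product on $Y_\infty$. The reference map, extended constantly along the end, gives $\Gamma$-covers $Y'\subset\tM\subset\tX$ of $Y\subset M\subset X$ and a $\Lambda$-cover $\tY$ of $Y$ with $Y'=\tY\times_\Lambda\Gamma$. We write $\pi$ for the map $\tY\to Y'$ and its products with intervals.

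Let $r$ be the cylinder coordinate, extended by $0$ over $\tM$. Let $c$ denote the \emph{collapse maps} $\tX\to\tM$ and $\tY_\infty\to\tY$, the retractions which send $(y,s)$ to $y$. Write $\chi_R$ for the characteristic function of $\{r>R\}$, and $\chi=\chi_0$.

We keep the standing assumptions of \cite{Se}. The covers are trivial over balls of a fixed radius. They carry invariant proper distance functions of bounded geometry, which do not exceed the Riemannian ones and are not increased by $\pi$. Cylinders have the product distance. We take $(c,r)\colon\tX\to\tM\times[0,\infty)$ to be an isometric embedding, so that $c$ and $r$ are $1$-Lipschitz.\footnote{This loses nothing. A distance function as in \cite[Section 4]{Se}, Riemannian at small scales, differs from the one induced by $(c,r)$ only on pairs $x\in\tM$, $z\notin\tM$, and there by at most $2r(z)$. If either distance from $x$ to $z$ is bounded, respectively small, then so is $r(z)$. Both therefore give the same Roe and localisation algebras.}

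\subsection{Roe Algebras and Localisation Algebras}

We recall standard material from \cite{HR,SS,Ze}. Let $Z$ be a $\Gamma$-cover, equipped with the lift of an ample $\Cl_n$-linear module over its base. Unless we say otherwise, this is the module of $L^2$-sections of the $\Cl_n$-spinor bundle. We absorb the Clifford algebra into the degree, so that from now on homomorphisms out of $\cS$ give classes in $K_n$.

Call an operator \emph{algebraic} if it is $\Gamma$-invariant, locally compact and of finite propagation. For each normal subgroup $N\subset\Gamma$, an algebraic $T$ descends to an operator $T_N$ over $Z/N$. It is determined by $T_Nq_*=q_*T$ on compactly supported vectors, where $q_*$ sums over the fibres of $q\colon Z\to Z/N$. The Roe algebra $C^*(Z)^\Gamma$ is the completion of the algebraic operators in the \emph{quotient norm} $\|T\|=\sup_N\|T_N\|_{\mathrm{op}}$. By bounded geometry there are constants $C_R$ such that
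\begin{equation}\label{norms}
\|T\|\le C_R\|T\|_{\mathrm{op}}\quad\text{whenever }\prop T\le R;
\end{equation}
see \cite[Section 2]{SS}, where this is shown even for the maximal norm.

An \emph{algebraic family} is a bounded uniformly continuous map $F\colon[1,\infty)\to C^*(Z)^\Gamma$ with algebraic values and $\prop F(t)\to0$ as $t\to\infty$. The closure of these families is $C^*_L(Z)^\Gamma$, and $C^*_{L,0}(Z)^\Gamma$ is the kernel of $\ev_1\colon F\mapsto F(1)$. A subscript $\bullet$ stands for any of the three versions. Their $K$-theory is independent of the module up to canonical isomorphism. These isomorphisms, and the maps induced by inclusions of spaces, are given by conjugation with covering isometries. Any equivariant isometry which intertwines the actions of functions is such an isometry.

\subsection{The Relative Higson-Roe Sequence}\label{relative}

Choose an ample $M$-module whose part over $Y$ is an ample $Y$-module, and lift the two to $\tM$ and $\tY$. For an algebraic operator $T$ over $\tY$, let $\psi(T)$ be the $\Gamma$-invariant operator over $Y'$ with
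\begin{equation}\label{psi}
\psi(T)\pi_*v=\pi_*Tv\quad\text{for compactly supported }v,
\end{equation}
extended by zero over $\tM$. The map $\psi$ does not increase propagation and extends to homomorphisms $C^*_\bullet(\tY)^\Lambda\to C^*_\bullet(\tM)^\Gamma$; see \cite{CWY,SS}. The groups
\[
K_*\bigl(C^*_\bullet(\tY)^\Lambda\to C^*_\bullet(\tM)^\Gamma\bigr)
\]
for the structure, localisation and Roe algebras are, in this order, $S_*^{\Gamma,\Lambda}(M,Y)$, the locally finite $K$-homology $K_*(M,Y)$, and $R_*^{\Gamma,\Lambda}(M,Y)$. The three cones form a short exact sequence. Its long exact sequence is the relative Higson-Roe sequence, and $\mu=(\ev_1)_*$. As usual after a shift of degree, we reverse the sign of the connecting map. This is the sign for which $j$ commutes with connecting maps.

Formula \eqref{psi} also defines $\psi$ for the map $\tY\times\R\to Y'\times\R$ and for the pair $(X,Y_\infty)$. In the latter case we write
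\[
\psi\colon B_\bullet=C^*_\bullet(\tY_\infty)^\Lambda\longrightarrow A_\bullet=C^*_\bullet(\tX)^\Gamma.
\]
These maps commute with multiplication by $\chi_R$, and on the cylinder with translations, because $\pi_*$ does.

Let $D$ be the Dirac operator on $\tX$. The fundamental class $[X]\in K_n(A_L)$ is given by $f\mapsto(t\mapsto f(D/t))$. The \emph{relative fundamental class} is defined by
\begin{equation}\label{fund}
i_*[M,Y]=j[X]\in K_n(X,Y_\infty)=K_n(B_L\to A_L),
\end{equation}
where $i_*$ is the excision isomorphism of $K$-homology induced by the inclusion $i\colon(M,Y)\to(X,Y_\infty)$.

\section{Operators on Spaces with Cylindrical Ends}

\subsection{Collapsing the End}

An operator $S$ has \emph{height at most $R$} if $\chi_RS=S\chi_R=0$. Multiplication by an operator of propagation $R'$ raises the height by at most $R'$. So the algebraic operators of finite height have as their closure an ideal $J\subset A$, which is the usual $C^*(\tM\subset\tX)^\Gamma$. For $S\in A$ both $(1-\chi_R)S$ and $S(1-\chi_R)$ lie in $J$. It follows that, as $R\to\infty$,
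\begin{equation}\label{ideal}
S\in J\iff\|S\chi_R\|\to0\iff\|\chi_RS\|\to0,\qquad\|\chi_RS\chi_R\|\to\|S+J\|.
\end{equation}
Let $J_L\subset A_L$ and $J_{L,0}\subset A_{L,0}$ be the ideals of families with all values in $J$. No uniformity in $t$ is required. Define $I_\bullet\subset B_\bullet$ in the same way, and let $P_\bullet$ be the algebra of pairs of the datum $(B_\bullet\to A_\bullet;I_\bullet,J_\bullet)$.

Now let a function $u$ on $M$ act on the spinors over $X$ as multiplication by $u\circ c$. This is an ample $M$-module. Its part over $Y$ consists of all spinors over $Y_\infty$ and is an ample $Y$-module. We use this \emph{collapsed module} in Section~\ref{relative}, and denote the resulting algebras $C^*_\bullet(\tY)^\Lambda$ and $C^*_\bullet(\tM)^\Gamma$ by $B^c_\bullet$ and $A^c_\bullet$. The second row in Theorem~\ref{main} then consists of the groups $K_*(B^c_\bullet\to A^c_\bullet)$.

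\begin{lemma}\label{collapse}
We have $I_\bullet\subset B^c_\bullet$ and $J_\bullet\subset A^c_\bullet$, compatibly with $\psi$.
\end{lemma}

\begin{proof}
We treat $J_\bullet$; the argument for $I_\bullet$ is identical. The map $c$ is $1$-Lipschitz, and it is proper on $\{r\le R\}$. So an algebraic operator of finite height stays algebraic on the collapsed module, and its propagation does not grow. The formulas defining the norm and $\psi$ are unchanged. Hence $J\subset A^c$.

Let $F\in J_L$ and $\epsilon>0$, and choose an algebraic family $F'$ over $\tX$ with $\|F-F'\|<\epsilon$. By \eqref{ideal} and compactness there are $R_k$ with $\|\chi_{R_k}F(t)\|<\epsilon$ for $t\in[1,k+1]$. Put $e(k)=1-\chi_{R_k}$ for integers $k\ge1$ and interpolate linearly. Then $\|F-eF'\|\le2\epsilon$. Since $e$ is Lipschitz in $t$, the product $eF'$ is an algebraic family, and each of its values has finite height. Thus $eF'\in A^c_L$, and so $F\in A^c_L$. The claim for $J_{L,0}$ follows.
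\end{proof}

We write $c_*$ for the maps which these inclusions induce in $K$-theory.

\subsection{Asymptotically Invariant Operators}\label{asymptotic}

Let $Q_s$ be translation by $s$ on a cylinder. The closure of the algebraic operators on $Y'\times\R$ which commute with all $Q_s$ is denoted by $C^*(Y'\times\R)^{\Gamma\times\R}$, and likewise for $\tY$. We identify the spinors over the subsets $\{r>0\}$ of $\tX$ and of $Y'\times\R$, so that $V_s=Q_s\chi$ acts over $\tX$ for $s>0$. Following \cite{Se}, an algebraic $S\in A$ is \emph{asymptotically invariant} if
\[
\lim_{R\to\infty}\,\sup_{u>0}\|(V_u^*SV_u-S)\chi_R\|_{\mathrm{op}}=0.
\]
The closure of the set of these operators is $C^*(\tX)^{\Gamma,\R_+}$.

\begin{lemma}\label{toeplitz}
The map $w(T)=\chi T\chi+J$ is an isometric homomorphism $C^*(Y'\times\R)^{\Gamma\times\R}\to A/J$. An algebraic $S\in A$ is asymptotically invariant if and only if $S+J=w(T)$ for some $T$. In that case $T$ is algebraic, $\prop T\le\prop S$, and $T$ is the strong limit of $S_s=Q_{-s}\chi S\chi Q_s$ as $s\to\infty$.
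\end{lemma}

\begin{proof}
For algebraic $T_1,T_2$ the operator $\chi T_1(1-\chi)T_2\chi$ has finite height, so $w$ is a homomorphism. By invariance, $\|\chi_RT_N\chi_R\|_{\mathrm{op}}$ is independent of $R\in\R$. Letting $R\to-\infty$ shows that it equals $\|T_N\|_{\mathrm{op}}$. So $w$ is isometric by \eqref{ideal}.

If $K=S-\chi T\chi\in J$, then $V_u^*SV_u-S=V_u^*KV_u-K$. The product of this with $\chi_R$ has norm at most $2\|K\chi_R\|$, so $S$ is asymptotically invariant.

Conversely, let $S$ be asymptotically invariant. For $u>0$ and $b+s\ge\prop S$,
\[
(S_{s+u}-S_s)\chi_b=Q_{-s}(V_u^*SV_u-S)\chi_{b+s}Q_s.
\]
Thus $S_s\chi_b$ converges in operator norm for every $b\in\R$, and the bounded family $S_s$ has a strong limit $T$. This limit commutes with $\Gamma$ and with translations, and $\prop T\le\prop S$. It is locally compact because it has finite propagation and each $T\chi_b$ is a norm limit of locally compact operators. For $s\ge\prop S$ we have
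\[
(S-\chi T\chi)\chi_s=Q_s(S_s-T)\chi Q_{-s}.
\]
This tends to $0$ in operator norm, and hence in the quotient norm by \eqref{norms}. By \eqref{ideal}, $S-\chi T\chi\in J$.
\end{proof}

It follows that $C^*(\tX)^{\Gamma,\R_+}$ is a $C^*$-algebra, and that \emph{evaluation at infinity} $S\mapsto\lim S_s$ extends to the homomorphism $\ev_\infty(S)=w^{-1}(S+J)$. The algebras in the first row of Theorem~\ref{main} are by definition
\[
\cA_\bullet=\{(S,T)\in C^*_\bullet(\tX)^{\Gamma,\R_+}\oplus C^*_\bullet(\tY\times\R)^{\Lambda\times\R}:\ev_\infty(S)=\psi(T)\}.
\]
Here the localisation algebras are generated by the algebraic families with values in the indicated Roe algebras. Since $\chi\psi(T)\chi=\psi(\chi T\chi)$, the condition $\ev_\infty(S)=\psi(T)$ just says that $S-\psi(\chi T\chi)\in J_\bullet$. Compression by $\chi$ is multiplicative modulo $I_\bullet$, as in the first line of the last proof. We therefore obtain homomorphisms
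\[
\kappa\colon\cA_\bullet\to P_\bullet,\qquad(S,T)\mapsto(S,\chi T\chi+I_\bullet).
\]

\subsection{The Comparison Maps}

\begin{definition}
The map $\Theta_\bullet$ is the composition
\[
K_*(\cA_\bullet)\xrightarrow{\kappa_*}K_*(P_\bullet)\xrightarrow{\delta}K_*(I_\bullet\to J_\bullet)\xrightarrow{c_*}K_*(B^c_\bullet\to A^c_\bullet).
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Consider $\cA_\bullet$, the two cones, and the middle term $E_\bullet$ of \eqref{ext}. In each case the structure version is the kernel of $\ev_1$. Moreover $\ev_1$ is onto, since multiplication by $\max(0,2-t)$ is a linear section. So in each case the three versions form a short exact sequence, and by the nine lemma so do the $P_\bullet$.

Both $\kappa$ and the inclusions of Lemma~\ref{collapse} are maps of short exact sequences. By naturality, $\delta$ commutes with the two displayed horizontal arrows. Finally, the extensions \eqref{ext} form a $3\times3$ diagram with exact rows and columns, and the two composite boundary maps of such a diagram differ by a sign. With the convention of Section~\ref{relative}, $\delta$ therefore commutes with the connecting maps too.
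\end{proof}

\begin{remark}
These are the maps of \cite[Section 5.2]{Se}, although our proof does not use this. There one applies $j$ for the homomorphism $(\psi,\ev_\infty)\colon C^*_\bullet(\tY_\infty)^{\Lambda,\R_+}\to\cA_\bullet$. Both algebras surject onto $C^*_\bullet(\tY\times\R)^{\Lambda\times\R}$. One passes to the cone of the two kernels by excision, and then inverts the map induced by $i$. Taking the kernels as ideals gives a datum whose algebra of pairs is $\cA_\bullet$, and whose map to our datum induces $\kappa$. By Lemma~\ref{natural}(i), the first two steps compose to $\delta$. The last is $c_*$, because $c\circ i=\mathrm{id}$.

For localisation algebras, \cite{Se} writes the kernels as the ideals of families whose height tends to zero. The kernels are in fact larger, since they contain families supported in $\{1\le r\le2\}$ for all $t$. Lemma~\ref{collapse} covers the larger ideals.
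\end{remark}

\section{Dirac Operators and Their Relative Invariants}

Let $D_\infty$ be the Dirac operator on $\tY\times\R$. Suppose that the Fourier transform $\hat f$ of $f\in\cS$ is smooth and supported in $[-R,R]$. As $R$ varies, such functions form a dense $*$-subalgebra of $\cS$. The operator
\[
f(D)=\frac1{2\pi}\int\hat f(s)e^{isD}\,ds
\]
is algebraic with propagation at most $R$, and so is $f(D_\infty)$ \cite[Chapter 10]{HR}. Summation over the fibres of a covering takes compactly supported solutions of the wave equation to solutions. By uniqueness of solutions, $f(D)_N$ is $f$ applied to the Dirac operator of $\tX/N$, and likewise for $D_\infty$ (compare \cite{SS,GXY}). Hence both functional calculi extend to $\cS$ in the quotient norm, and may be computed separately on each quotient cover.

\begin{lemma}\label{wave}
If $\hat f$ and $\hat f_1$ are smooth and supported in $[-R,R]$, then
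\[
f(D/t)-\psi\bigl(\chi f(D_\infty/t)\chi\bigr)\qquad\text{and}\qquad\chi f(D_\infty/t)(1-\chi)f_1(D_\infty/t)\chi
\]
have height at most $R/t$.
\end{lemma}

\begin{proof}
By rescaling we may take $t=1$. The second claim follows from the propagation bound. For the first, let $v$ be a smooth spinor on $\tY\times\R$ with compact support in $\{r>R\}$. For $|s|\le R$ the solution $e^{isD_\infty}v$ stays in $\{r>0\}$, so $\pi_*e^{isD_\infty}v=e^{isD}\pi_*v$. By \eqref{psi} the first operator annihilates $\pi_*v$. The $\Gamma$-translates of these vectors span a dense subspace of the range of $\chi_R$, so it vanishes on that range. So does its adjoint, by the same argument for $\bar f$.
\end{proof}

By Lemmas~\ref{wave} and~\ref{toeplitz} and density, there is a homomorphism
\[
\Phi\colon\cS\to\cA_L,\qquad\Phi(f)(t)=\bigl(f(D/t),f(D_\infty/t)\bigr).
\]
As in \cite{Se}, $[\Phi]\in K_n(\cA_L)$ is the \emph{$(\Gamma,\Lambda)$-fundamental class} and $(\ev_1)_*[\Phi]$ is the \emph{$(\Gamma,\Lambda)$-index}.

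\subsection{The Fundamental Class}

Together with (a), the following proposition gives Theorem~\ref{main}(b).

\begin{proposition}\label{class}
$\Theta_L[\Phi]=[M,Y]$.
\end{proposition}

\begin{proof}
Let $I'\subset I_L$ and $J'\subset J_L$ be the closures of the algebraic families whose height is finite for every $t$ and tends to $0$. They are ideals in $B_L$ and $A_L$. By Lemma~\ref{wave},
\[
\Phi'(f)=\bigl(f(D/t),\ \chi f(D_\infty/t)\chi+I'\bigr)
\]
is a homomorphism to the algebra of pairs of $(B_L\to A_L;I',J')$, and it lifts $\kappa\Phi$. Put $x=\delta[\Phi']\in K_n(I'\to J')$. By naturality its image in $K_n(B^c_L\to A^c_L)$ is $\Theta_L[\Phi]$. By Lemma~\ref{natural}(i) its image in $K_n(B_L\to A_L)$ is $j[X]$.

We compare the two images by the usual rotation. Compute $K_n(X,Y_\infty)$ with two copies of the spinor module, where a function $u$ acts as $(u\circ c)\oplus u$. Denote the localisation algebras by $\widehat B_L$ and $\widehat A_L$. The inclusions of the two summands intertwine the actions of functions. So the upper left corner embedding of $B^c_L\to A^c_L$ induces $i_*$, and the lower right corner embedding of $B_L\to A_L$ induces the canonical identification.

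The map $c$ moves a point $z$ by the distance $r(z)$. Hence an algebraic operator of height at most $R$, placed in any of the four matrix entries, is algebraic on the doubled module, and its propagation grows by at most $2R$. It follows that $M_2(I')\subset\widehat B_L$ and $M_2(J')\subset\widehat A_L$, with $\psi$ acting entrywise. The two corner embeddings
\[
\Cone(I'\to J')\to M_2\bigl(\Cone(I'\to J')\bigr)\subset\Cone(\widehat B_L\to\widehat A_L)
\]
are homotopic by rotation. Applying them to $x$ gives $i_*\Theta_L[\Phi]=j[X]$, which is the defining property \eqref{fund} of $[M,Y]$.
\end{proof}

\subsection{Positive Scalar Curvature and the Localised Index}

Suppose that the scalar curvature is at least $4a^2$ on the end, where $a>0$. Then the same bound holds on every cover of $Y\times\R$, and the Schr\"odinger-Lichnerowicz formula gives
\begin{equation}\label{gap}
f(D_\infty)=0\quad\text{for all }f\in\cS(-a,a).
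\end{equation}
Fix a homotopy inverse $h\colon\cS\to\cS(-a,a)$ of the inclusion, so that $[\Phi h]=[\Phi]$ in $K_n(\cA_L)$.

\begin{proof}[Proof of Theorem~\ref{main}(c)]
If the bound holds on all of $X$, then also $f(D)=0$ for $f\in\cS(-a,a)$. Thus $\Phi h$ takes values in $\cA_{L,0}$. Its class there is $\rho^{\Gamma,\Lambda}(g)$, and it lifts $[\Phi]$. By (a) and (b),
\[
\Theta_{L,0}\,\rho^{\Gamma,\Lambda}(g)=c_*\delta[\kappa\Phi h]\in S_n^{\Gamma,\Lambda}(M,Y)
\]
lifts $[M,Y]$. Both indices vanish by exactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
For $f\in\cS(-a,a)$, \eqref{gap} shows that $\ev_1\kappa\Phi(f)=(f(D),0)$. This element lies in $P$, which means that $f(D)\in J$. The class in $K_n(J)$ of $f\mapsto h(f)(D)$ is by definition the localised index $\ind(g)$. The usual identification of $K_n(J)$ with $K_n(C^*(\tM)^\Gamma)$ is inverse to the map induced by $i$, so it is $c_*$. By (a), (b) and Lemma~\ref{natural}(ii),
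\[
\mu[M,Y]=c_*\delta[\ev_1\kappa\Phi h]=c_*\,j(\ind(g))=j(c_*\ind(g)).\qedhere
\]
\end{proof}

For compact $M$, the last map $j$ is the canonical map $K_n(C^*(\Gamma))\to K_n(C^*(\Gamma,\Lambda))$, and we recover the main theorem of \cite{SS}.

\begin{remark}
Lemma~\ref{wave} alone shows that the formula for $\kappa\Phi$ defines a homomorphism $\cS\to P_L$. The rho-invariant in $S_n^{\Gamma,\Lambda}(M,Y)$, the fact that it lifts $[M,Y]$, and part (d) are therefore independent of Section~\ref{asymptotic}.
\end{remark}

\end{document}
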